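\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}\def\H{{\rm H}}
\def\Hom{{\rm Hom}}\def\Map{{\rm Map}}\def\fl{\longrightarrow}
\def\noi{\noindent}\def\cqfd{\hfill$\square$}
\def\sect#1{\vskip 24pt\noi{\bf #1}\vskip 12pt}
\def\stat#1#2{\vskip 12pt\noi{\bf #1} {\sl #2}\vskip 12pt}
\def\pf{\noi{\bf Proof:} }
\def\parag#1{\vskip 12pt\noi{\bf #1} }
\begin{document}

\centerline{\bf Finite localization of spaces with arbitrary coefficients.}
\vskip 36pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noi{\bf Abstract.} Vogel has described, in terms of homotopy groups, the spaces $X$ over a base $B$ which are local with respect to $R$-homology equivalences of finite complexes. His theorem requires $\Z[\pi_1(B)]\to R$ and $\pi_1(X)\to\pi_1(B)$ to be onto. We give a criterion without these two hypotheses and we find the necessary and sufficient condition for its validity. This condition holds for skew fields, group rings and unitary representations. When it fails for a commutative ring over a torus, no criterion in terms of homotopy groups exists. We also describe the whole Postnikov tower of the localization.

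\vskip 12pt
\noi{\bf Keywords:} Cohn localization, homology localization, algebraic closure of groups.

\noi{\bf Mathematics Subject Classification (2020):} 55P60, 16S85, 55S45

\vskip 24pt
\noi{\bf Introduction.}
The complement of a codimension $2$ submanifold of $M$ is a space over $M$, and a concordance changes it by homology equivalences with coefficients in $\Z[\pi_1(M)]$. In [V3] Vogel inverts such equivalences by a localization functor and recognizes the local spaces from their homotopy groups. The functor exists for every coefficient ring. But the recognition theorem is proved only for quotients of the group ring, and only for spaces whose fundamental group maps onto that of the base. This leaves out the skew fields and the operator algebras from which many concordance invariants are extracted (see for instance [CO]). Our purpose is to find the exact range of this theorem.

Let $B$ be a connected pointed CW complex with fundamental group $\pi$ and $\Z[\pi]\to R$ be a ring homomorphism. A $B$-space is a space $X$ of CW homotopy type together with a map $f:X\to B$, and $\Map$ denotes spaces of maps over $B$. The class $W(B,R)$ consists of the inclusions $K\subset L$ of finite complexes over $B$ which are bijective on $\pi_0$ and $R$-acyclic, that is: $\H_*(L,K;R)=0$. A $B$-space $X$ is $W(B,R)$-local, or simply local, if $\Map(L,X)\to\Map(K,X)$ is a Serre fibration with weakly contractible fibers for each of these inclusions. By theorem 1 of [V3], every $B$-space has a localization $X\to L^B_R(X)$.

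If $X$ is pointed with fundamental group $G$, we set $\Gamma_n(X)=\pi_n(f)$. This is a $G$-module for $n>2$. For $n=2$ it is a $G$-group, with a boundary map $\partial:\Gamma_2(X)\to G$. All actions are on the right.

Let $G$ be any group with a homomorphism to $\pi$. A morphism of finitely generated free $G$-modules is nonsingular if it becomes invertible over $R$. A morphism of finitely generated free $G$-groups is nonsingular if its abelianization is. A $G$-module or a $G$-group $E$ is local if $\Hom(-,E)$ takes nonsingular morphisms to bijections. By inverting the nonsingular matrices over $\Z[G]$ we get the Cohn localization $\Lambda_G$, and the local $G$-modules are the $\Lambda_G$-modules.

Theorem 2 of [V3] is the following analogue of Bousfield's description of $H\Z$-local spaces [B]. Suppose that $\Z[\pi]\to R$ is onto, that $X$ is connected and that $G\to\pi$ is onto. Then $X$ is local if and only if $f$ is a Serre fibration and $\Gamma_n(X)$ is local for all $n\geq2$.

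To go further we need two notions. Let $H\subset H'$ be subgroups of $\pi$. We say that $H'$ is {\sl algebraic} over $H$ if it is generated by $H$ and finitely many elements and $\H_1(H',H;\Lambda_{H'})=0$. We say that $H$ is {\sl closed} if no other subgroup is algebraic over it. Next, let $B_H$ be the covering of $B$ with fundamental group $H$. We say that $H$ is {\sl regular} if every pair in $W(B_H,R)$ is $\Lambda_H$-acyclic.

A $B$-space $X$ will be called {\sl algebraically local} if $f$ is a Serre fibration and, for every base point of $X$ over that of $B$:

$\bullet$ the image of $G=\pi_1(X)$ in $\pi$ is closed

$\bullet$ $\Gamma_2(X)$ is a local $G$-group

$\bullet$ $\Gamma_n(X)$ is a local $G$-module for all $n>2$.

\stat{Theorem 1:}{Let $\Z[\pi]\to R$ be an arbitrary ring homomorphism.

a) Every local $B$-space is algebraically local.

b) A connected $B$-space $X$ such that $\pi_1(X)\to\pi$ is onto is algebraically local if and only if it is $W(B,\Lambda_\pi)$-local. The algebraically local spaces of this kind are all $W(B,R)$-local if and only if $\pi$ is regular.

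c) The local and the algebraically local $B$-spaces coincide if and only if every closed subgroup of $\pi$ is regular.}

If $\Z[\pi]\to R$ is onto then $\pi$ is regular (lemma 1.1), so Vogel's theorem is contained in b). For the usual coefficients no hypothesis on $X$ remains:

\stat{Theorem 2:}{In each of the following cases every subgroup of $\pi$ is regular, so that a $B$-space is local if and only if it is algebraically local:

$\bullet$ $R$ is a skew field

$\bullet$ $R=k[Q]$, for any ring $k$ and any group homomorphism $\pi\to Q$

$\bullet$ $R$ has an involution, $\pi$ is sent to unitary elements, and $1+u$ is invertible for every square matrix $u$ over $R$ such that $u^*=-u$.

Moreover, in these cases, $\Lambda_{H'}$ may be replaced by $R$ in the definition of closed subgroups.}

The last case contains all unitary representations in unital $C^*$-algebras. It also contains the algebra of operators affiliated to a group von Neumann algebra, for which acyclicity means that the $L^2$-Betti numbers vanish ([Lu], chapter 8). For $R=\Z[\pi]$ every subgroup is closed.

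One would like a description of local spaces by their homotopy groups for every $R$. There is none:

\stat{Theorem 3:}{Suppose $B$ is aspherical, $\pi$ is free abelian of finite rank and $R$ is a nonzero commutative ring. Then the following are equivalent:

i) $\pi$ is regular

ii) every ideal $I\subset\Z[\pi]$ such that $IR=R$ contains an element which is invertible in $R$

iii) whether a fibration $X\to B$ with simply connected fiber is local depends only on the $\pi$-modules $\Gamma_n(X)$.}

It follows that neither of the two surjectivity hypotheses can simply be dropped, even if the other one is kept. In particular the word ``epimorphism'' in theorem 2 of [V3] has to mean surjection (examples 4.2 and 4.3).

Theorem 4 of [V3] deals with the first homotopy group changed by the localization. Our last result gives all of them. A morphism of $G$-groups $\varphi:\Gamma_2(X)\to E$ is called {\sl crossed} if $e.\partial\gamma=\varphi(\gamma)^{-1}e\,\varphi(\gamma)$ for all $e\in E$ and $\gamma\in\Gamma_2(X)$. For a $B$-space $Y$ with connected homotopy fiber, $Y\to Y_n\to B$ denotes the Moore--Postnikov stage which keeps $\Gamma_i(Y)$ for $i\leq n$ and has no higher $\Gamma_i$.

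\stat{Theorem 4:}{Suppose $\pi$ is regular. Let $X$ be a connected pointed $B$-space such that $G=\pi_1(X)\to\pi$ is onto. Set $Y=L^B_R(X)$ and $\widehat G=\pi_1(Y)$.

a) The morphism $\Gamma_2(X)\to\Gamma_2(Y)$ is initial among the crossed morphisms from $\Gamma_2(X)$ to local $G$-groups. Together with $X$, it determines $Y_2$.

b) For every $n\geq2$ we have $\H_i(Y_n,X;\Lambda_{\widehat G})=0$ for $i\leq n$ and:
$$\Gamma_{n+1}(Y)\simeq\H_{n+1}(Y_n,X;\Lambda_{\widehat G}).$$
The fibration $Y_{n+1}\to Y_n$, with its lifting of $X$, is classified by the corresponding fundamental class in $\H^{n+1}(Y_n,X;\Gamma_{n+1}(Y))$.}

This contains theorem 4 of [V3] in degrees greater than $2$ (remark 5.4). In degree $2$ that theorem asserts the universal property a) among all morphisms to local $G$-groups. Example 5.5 shows that it must be restricted to the crossed ones.

\parag{Remark:}A subgroup $H$ is certainly regular if every $R$-acyclic finite $\Z[H]$-complex is $\Lambda_H$-acyclic. The converse holds if $B$ is aspherical and $R$ is a $\Q$-algebra (proposition 3.3). We do not know whether it holds for all $R$ when $B$ is aspherical.

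\vskip 12pt
The proof of theorem 1 follows the plan of section 2 of [V3], but the only results of [V3] that we use are its lemma 1.1 and its construction of $L^B_R$. The use of equations and of algebraic closure goes back to Levine [Le] (see also [Ch]), and the passage from $R$-acyclic to $\Lambda$-acyclic complexes goes back to [V1]. Theorem 3 is an unstable form of the known fact that a localization of a derived category, such as the one given by the punctured plane, need not be a Cohn localization (see [CL], example 5.26). The tower in theorem 4 is in the spirit of the transfinite tower of Dror and Dwyer [DD].

\sect{1 Cohn localization, equations and closed subgroups.}

Let $A\to R$ be a ring homomorphism with Cohn localization $\Lambda$. A finite $A$-complex is a bounded complex of finitely generated free $A$-modules. We use the following standard facts (see [C], chapter 7 and [V2], section 1). The ring $\Lambda$ is functorial in $A$ and commutes with filtered colimits. We have $M\otimes_A\Lambda=M$ for every $\Lambda$-module $M$. Every matrix over $\Lambda$ can be written $\lambda\alpha^{-1}\mu$, where $\lambda$, $\alpha$, $\mu$ are matrices over $A$ and $\alpha$ is nonsingular.

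To such an expression we associate the following matrix over $A$:
$$\beta=\begin{pmatrix}\alpha&\mu\\ \lambda&0\end{pmatrix}.$$
Over $\Lambda$ or $R$, row and column operations turn $\beta$ into $\alpha\oplus(-\lambda\alpha^{-1}\mu)$. So $\beta$ and $\lambda\alpha^{-1}\mu$ have isomorphic cokernels, and one is invertible if and only if the other is.

\stat{1.1 Lemma:}{a) A matrix over $\Lambda$ which becomes invertible over $R$ is invertible.

b) Let $S$ be either the image of $\Lambda$ in $R$, or the Cohn localization of a quotient of $A$ through which $A\to R$ factors. Then a finitely generated $\Lambda$-module $M$ such that $M\otimes_\Lambda S=0$ is zero, and an $S$-acyclic finite $\Lambda$-complex is acyclic.}

\pf If $\lambda\alpha^{-1}\mu$ is invertible over $R$, then $\beta$ is nonsingular and therefore invertible over $\Lambda$. This gives a).

The map $\Lambda\to S$ is onto: in the second case, lift $\lambda$, $\alpha$ and $\mu$ to $A$. Its kernel $J$ dies in $R$, so $1+J$ consists of units by a). Hence $J$ lies in the Jacobson radical and Nakayama's lemma applies. Finally, the lowest nonzero homology module of a finite complex is finitely presented, and its formation commutes with extension of scalars. So the assertion on complexes follows from the one on modules.\cqfd

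\stat{1.2 Lemma:}{Let $P$ be a finitely generated free $A$-module and $N\subset P$ be a submodule such that $(P/N)\otimes_A\Lambda=0$. Then there are a finitely generated free module $P'$ and a nonsingular morphism with target $P'\oplus P$ whose image is contained in $P'\oplus N$.}

\pf Choose a finitely generated free module $P_1$ and a morphism $d:P_1\to P$, with image in $N$, which is onto over $\Lambda$. Write a section of $d$ over $\Lambda$ as $\lambda\alpha^{-1}\mu$, with $\alpha:P_2\to P'$. Since $d\lambda\alpha^{-1}\mu=1$, the morphism
$$\begin{pmatrix}\alpha&\mu\\ d\lambda&0\end{pmatrix}:P_2\oplus P\fl P'\oplus P$$
has the required properties.\cqfd

\vskip 12pt
Let $G$ be a group over $\pi$ and $E$ be a $G$-group. A word in the unknowns $x_1,\dots,x_p$ is a finite product of constants from $E$ and of terms $(x_i.g)^{\pm1}$ with $g\in G$. By deleting the constants and abelianizing we get an element of $\Z[G]^p$. Thus a system $w_1=\dots=w_q=1$ has a linear part $\Z[G]^q\to\Z[G]^p$, and we call the system nonsingular if its linear part is.

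\stat{1.3 Lemma:}{A $G$-group $E$ is local if and only if every nonsingular system has exactly one solution in $E$. The same holds for $G$-modules.}

\pf The definition of a local $G$-group is this condition for the systems $u_j(x)=c_j$, where $u_j$ has no constants and $c_j\in E$. A general system takes this form if we replace each constant $c$ by a new unknown $z$ and add the equation $z=c$. The new linear part is block triangular, and its diagonal blocks are the old linear part and an identity. The proof for modules is the same.\cqfd

\vskip 12pt
The next lemma is a version of Levine's argument on invisible subgroups [Le]. Compare proposition 3.10 of [V3].

\stat{1.4 Lemma:}{Let $P$ be a finitely generated $G$-group such that $P_{ab}\otimes_{\Z[G]}\Lambda_G=0$. Then every morphism $\varphi$ from $P$ to a local $G$-group is trivial.}

\pf Write $P=\Phi/N$, where $\Phi$ is the free $G$-group on $x_1,\dots,x_p$. Apply lemma 1.2 to the image of $N$ in $\Phi_{ab}$. We get additional unknowns and a nonsingular system $n_jv_j=1$, where $n_j\in N$ and $v_j$ involves only the additional unknowns and no constants. Both $(1,\dots,1)$ and $(\varphi(x_1),\dots,\varphi(x_p),1,\dots,1)$ are solutions, so they are equal.\cqfd

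\vskip 12pt
Let $H\subset H'$ be subgroups of $\pi$ and $S$ be a ring under $\Z[H']$. We have:
$$\H_1(H',H;S)=I\otimes_{\Z[H']}S,\qquad I=\ker(\Z[H\backslash H']\to\Z).$$
This is also $\H_1(Y,X;S)$, for any map $X\to Y$ of connected pointed spaces such that $\pi_1(Y)=H'$ and $\pi_1(X)$ has image $H$. The elements $[g]=Hg-H$ satisfy $[gh]=[g]h+[h]$. So $I$ is generated by the $[g]$, where $g$ runs through any set which generates $H'$ together with $H$. Hence we have:

\vskip 6pt
\noi$(*)$ Let $X\to Y$ be a map of connected pointed spaces and $\pi_1(Y)\to H'$ be a homomorphism which sends $\pi_1(X)$ into $H$. If $H$ and the image of $\pi_1(Y)$ generate $H'$, then $\H_1(Y,X;S)\to\H_1(H',H;S)$ is onto.

\stat{1.5 Lemma:}{The subgroups which are algebraic over a subgroup $H$ form a directed family, and their union $\overline H$ is closed.}

\pf Suppose $H'$ is algebraic over $H$. If $H''$ is algebraic over $H'$, then it is algebraic over $H$, by the exact sequence of the triple with coefficients in $\Lambda_{H''}$. If $J$ contains $H$, then $\langle J,H'\rangle$ is algebraic over $J$, by $(*)$. So the family is directed.

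Let $H''=\langle\overline H,g_1,\dots,g_p\rangle$ be algebraic over $\overline H$. For $J$ in the family set $J''=\langle J,g_1,\dots,g_p\rangle$. The colimit of the modules $\H_1(J'',J;\Lambda_{J''})$ is $\H_1(H'',\overline H;\Lambda_{H''})=0$, and each of them is generated by $[g_1],\dots,[g_p]$. So one of them vanishes. The corresponding $J''$ is algebraic over $J$ and therefore over $H$. Thus every $g_i$ lies in $\overline H$.\cqfd

\sect{2 Proof of theorem 1.}

By lemma 1.1 of [V3], a $B$-space $X$ is local if and only if every $B$-map $K\to X$ extends to $L$, for all $K\subset L$ in $W(B,R)$. In that case $f$ is a Serre fibration. Each such pair is a disjoint union of pairs of connected complexes, so $X$ is local if and only if its components are. Therefore we suppose in this section that $X$ is connected and pointed and that $f$ is a Serre fibration. We denote by $F$ its fiber and by $G$ the group $\pi_1(X)$.

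An {\sl extension} of $X$ will be a connected $B$-space $Y$ obtained from $X$ by attaching finitely many cells. It is $S$-acyclic if $\H_*(Y,X;S)=0$. A {\sl retraction} is a $B$-map $Y\to X$ which is the identity on $X$. By homotopy lifting, its existence depends only on the homotopy type of $Y$ and on the homotopy class of $Y\to B$, both relative to $X$.

Up to homotopy, an extension is the push-out of a pair $K\subset L$ of connected finite complexes along a map $K\to X$. To see this, replace $X$ by a CW complex and take for $K$ a large finite connected subcomplex. Hence $X$ is local if and only if every $R$-acyclic extension has a retraction. The retraction is then unique up to homotopy over $B$, relative to $X$.

Let $n\geq2$ and let $X'$ be the wedge of $X$ with $p$ spheres of dimension $n-1$, all sent to the base point of $B$. These spheres define elements $x_1,\dots,x_p$ of $\Gamma_n(X')$. So a word with constants in $\Gamma_n(X)$ defines an element of $\Gamma_n(X')$, along which we may attach an $n$-cell over $B$. In this way a system $w$ gives an extension $X(w)$.

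\stat{2.1 Lemma:}{The extension $X(w)$ is $R$-acyclic if and only if $w$ is nonsingular. The homotopy classes of retractions of $X'$ correspond to the elements of $\Gamma_n(X)^p$. A retraction extends to $X(w)$ if and only if it corresponds to a solution of $w$.}

\pf Lifting boundary spheres to the covering induced by the universal covering of $B$, we get a homomorphism $\Gamma_n(X')\to\H_{n-1}(X',X;\Z[\pi])=\Z[\pi]^p$. It is $G$-equivariant, it kills $\Gamma_n(X)$ and it sends the $x_i$ to the basis. So the cellular complex of $(X(w),X)$ over $\Z[\pi]$ is induced by the linear part of $w$.

A retraction $r$ of $X'$ is a family of $p$ pointed maps $S^{n-1}\to F$, with classes $y_i\in\Gamma_n(X)$. The map $r_*:\Gamma_n(X')\to\Gamma_n(X)$ is $G$-equivariant, is the identity on $\Gamma_n(X)$ and sends $x_i$ to $y_i$. So the obstruction to extending $r$ over the $j$-th cell is $w_j(y_1,\dots,y_p)$.\cqfd

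\stat{2.2 Lemma:}{Let $X\to Y$ be a map of connected pointed $B$-spaces and set $G'=\pi_1(Y)$. Suppose $G'$ is generated by the image of $G$ and finitely many elements, and $\H_1(Y,X;\Lambda_{G'})=0$. Then $X\to Y$ factors through an $R$-acyclic extension $Z$ such that $\pi_1(Z)\to G'$ is onto. Moreover $Z$ is obtained by attaching $2$-cells to a wedge of $X$ with circles.}

\pf Choose a wedge $X'$ of $X$ with finitely many circles and a map $X'\to Y$ which extends $X\to Y$ and is onto on $\pi_1$. With coefficients in $\Z[G']$, the module $P=\H_1(X',X)$ is finitely generated and free, and it maps onto $\H_1(Y,X)$. Apply lemma 1.2 to the kernel $N$.

Add to $X'$ one circle for each basis element of $P'$ and send these circles to the base point of $Y$. For the resulting space $X''$, the image of
$$\H_2(Y,X'')\fl\H_1(X'',X)=P'\oplus P$$
is $P'\oplus N$. The Hurewicz map $\pi_2(Y,X'')\to\H_2(Y,X'')$ is onto, because the pair is $1$-connected. So we may attach $2$-cells to $X''$, over $Y$, in such a way that the cellular boundary is the nonsingular morphism of lemma 1.2.\cqfd

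\parag{2.3 Proof of a):}Suppose $X$ is local and let $w$ be a nonsingular system in $\Gamma_n(X)$. The extension $X(w)$ has a retraction, unique up to homotopy. By lemma 2.1, $w$ has exactly one solution. So $\Gamma_n(X)$ is local.

Let $H$ be the image of $G$ in $\pi$ and let $H'$ be algebraic over $H$. Lemma 2.2 applies to the lifting $X\to B_{H'}$. It gives an $R$-acyclic extension $Z$ such that $\pi_1(Z)$ has image $H'$ in $\pi$. Since $Z$ has a retraction, $H'=H$. Thus $H$ is closed.\cqfd

\stat{2.4 Proposition:}{Suppose $G\to\pi$ is onto and $\Gamma_n(X)$ is local for all $n\geq2$. Then every $\Lambda_\pi$-acyclic extension $Y$ of $X$ has a retraction.}

\pf We proceed in three steps.

{\sl Removing the cells of dimension $\leq1$.} The group $G'=\pi_1(Y)$ maps onto $\pi$, so $Y$ is $\Lambda_{G'}$-acyclic by lemma 1.1. Let $X\subset Z\to Y$ be given by lemma 2.2, where $Z$ is obtained from a wedge $X'$ of $X$ with circles.

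We claim that $Z$ has a retraction. Since $G\to\pi$ is onto, we may multiply each circle by a loop in $X$ and then suppose that it is sent to the base point of $B$. The kernel of $\pi_1(X')\to\pi$ is now generated by $\partial\Gamma_2(X)$ and the $G$-conjugates of the circles. Moreover $\pi_2(B)\to\Gamma_2(X')$ factors through $\Gamma_2(X)$. The exact sequence
$$\pi_2(B)\fl\Gamma_2(X')\fl\pi_1(X')\fl\pi$$
shows that every element of $\Gamma_2(X')$ is given by a word. So, up to homotopy, $Z=X(w)$ for some system $w$. This system is nonsingular, hence it has a solution, and lemma 2.1 gives a retraction $r:Z\to X$.

Using a mapping cylinder relative to $X$, we may suppose that $Y$ is an extension of $Z$. The pair $(Y,Z)$ is $1$-connected. By cell trading we may suppose that its finitely many cells have dimension $\geq2$. The cellular complex of $(Z,X)$ is a nonsingular morphism, so $(Z,X)$ and $(Y,Z)$ are $\Lambda_\pi$-acyclic. The push-out of $Z\subset Y$ along $r$ is then a $\Lambda_\pi$-acyclic extension of $X$, and a retraction of it gives a retraction of $Y$. Thus we may suppose that all cells of $(Y,X)$ have dimension $\geq2$.

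{\sl The cells of dimension $2$.} The $G$-group $P=\pi_2(Y,X)$ is generated by the classes of the $2$-cells. By the relative Hurewicz theorem, $P_{ab}=\H_2(Y,X;\Z[\pi_1(Y)])$. Therefore:
$$P_{ab}\otimes_{\Z[G]}\Lambda_\pi=\H_2(Y,X;\Lambda_\pi)=0,$$
and lemma 1.1 gives $P_{ab}\otimes_{\Z[G]}\Lambda_G=0$. By lemma 1.4 the morphism $P\to\Gamma_2(X)$ is trivial. But the image of a $2$-cell in $\Gamma_2(X)$ is the obstruction to extending the identity of $X$ over this cell. So we get a retraction of the relative $2$-skeleton. It induces a homomorphism $\pi_1(Y)\to G$ over $\pi$.

{\sl The higher cells.} The remaining obstructions lie in the groups $\H^n(Y,X;\Gamma_n(X))$, $n\geq3$, where $\pi_1(Y)$ acts through this homomorphism. The finite complex $C_*(Y,X;\Z[G])$ is $\Lambda_\pi$-acyclic, so it is contractible over $\Lambda_G$ by lemma 1.1. Since $\Gamma_n(X)$ is a $\Lambda_G$-module, all these groups vanish.\cqfd

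\vskip 12pt
For a subgroup $H$, an $H$-module $M$ and $n\geq2$, let $K_H(M,n)\to B_H$ be the Eilenberg--Mac Lane fibration with a zero section and with monodromy $M$. Let $K\subset L$ be a pair over $B_H$. The space of liftings of $L$ which are zero on $K$ has homotopy groups $\pi_i=\H^{n-i}(L,K;M)$.

\stat{2.5 Lemma:}{Let $H$ be a closed subgroup. Suppose that every connected algebraically local $B$-space whose fundamental group has image $H$ is local. Then $H$ is regular.}

\pf Let $M$ be a $\Lambda_H$-module. The $B$-space $K_H(M,n)$ is algebraically local, so it is local. Let $K\subset L$ be in $W(B_H,R)$. By uniqueness of liftings to a covering, every $B$-map $L\to K_H(M,n)$ which extends the zero section on $K$ is a map over $B_H$. Hence $\H^i(L,K;M)=0$ for $i\leq n$, and therefore for all $i$.

If $\H_k(L,K;\Lambda_H)$ were the lowest nonzero homology module, we could take it for $M$ and get $\H^k(L,K;M)=\Hom(M,M)\neq0$. So the pair is $\Lambda_H$-acyclic.\cqfd

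\parag{2.6 Proof of b) and c):}The rings $R$ and $\Lambda_\pi$ define the same nonsingular morphisms over $\Z[G]$, and $\pi$ is always closed. So the first assertion of b) follows from proposition 2.4 and from a) applied to $\Lambda_\pi$. If $\pi$ is regular, then $W(B,R)=W(B,\Lambda_\pi)$. The converse in b) and the ``only if'' part of c) are given by lemma 2.5.

Suppose now that every closed subgroup is regular. Let $X$ be algebraically local and $Y$ be an $R$-acyclic extension. Let $H\subset H'$ be the images of $G$ and $\pi_1(Y)$ in $\pi$. The subgroup $\overline{H'}$ of lemma 1.5 is regular, so $C_*(Y,X;\Z[H'])$ is contractible over $\Lambda_{\overline{H'}}$. A contraction involves only finitely many elements and relations. Hence this complex is contractible over $\Lambda_J$, for some $J$ which is algebraic over $H'$.

By $(*)$ we get $\H_1(H',H;\Lambda_J)=0$, and we also have $\H_1(J,H';\Lambda_J)=0$. Since $J$ is generated by $H$ and finitely many elements, it is algebraic over $H$. But $H$ is closed, so $J=H'=H$. Thus $Y$ lifts to $B_H$ and is $\Lambda_H$-acyclic. The lifting $X\to B_H$ is a Serre fibration with the same groups $\Gamma_n$, $n\geq2$, and it is onto on $\pi_1$. Proposition 2.4, applied over $B_H$, gives a retraction. So $X$ is local, and the proof of theorem 1 is complete.\cqfd

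\sect{3 Regular coefficients.}

Consider the following property of a ring homomorphism $A\to R$ with Cohn localization $\Lambda$:

\vskip 6pt
\noi(N) If $N$ is a finitely generated $A$-module and $N\otimes_AR=0$, then $N\otimes_A\Lambda=0$.

\stat{3.1 Lemma:}{If {\rm(N)} holds, every $R$-acyclic finite $A$-complex $C$ is $\Lambda$-acyclic.}

\pf Otherwise, let $M$ be the lowest nonzero homology module of $C\otimes_A\Lambda$. It is the cokernel of some matrix $\lambda\alpha^{-1}\mu$, and $M\otimes_\Lambda R=0$. Let $N$ be the cokernel over $A$ of the associated matrix $\beta$. Then $M\simeq N\otimes_A\Lambda$, which contradicts (N).\cqfd

\parag{3.2 Proof of theorem 2:}It is enough to prove (N) for $A=\Z[H]$, where $H$ is any subgroup of $\pi$. Indeed regularity then follows from lemma 3.1. The last assertion of the theorem is (N) for the finitely generated module $\ker(\Z[H\backslash H']\to\Z)$ over $\Z[H']$.

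Let $N$ be finitely generated with $N\otimes_AR=0$, and let $S$ be the image of $\Lambda_H$ in $R$. By lemma 1.1 it suffices to show that $N\otimes_AS=0$.

If $R$ is a skew field, then so is $S$, by lemma 1.1 a). The vector space $N\otimes_AS$ vanishes over $R$, so it is zero.

Suppose $R=k[Q]$. Let $Q_0$ be the image of $H$ in $Q$, and let $k_0$ be the subring of $k$ generated by the inverses of those integers which are invertible in $k$. Since $k_0[Q_0]\subset S$, it suffices to show that $N_0=N\otimes_Ak_0[Q_0]$ is zero. The group $N\otimes_AR$ is a direct sum of copies of $N_0\otimes_\Z k$, so $N_0\otimes_\Z k=0$. If a prime $p$ is not invertible in $k$, then $k/pk\neq0$ and we get $N_0=pN_0$. The same equality is obvious for the other primes. So $N_0$ is divisible. But it is also killed by a positive integer. This is clear if $k$ has positive characteristic. Otherwise $k\otimes\Q\neq0$, so $N_0\otimes\Q=0$, and $N_0$ is finitely generated over $k_0[Q_0]$. Hence $N_0=0$.

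In the last case we use the usual Laplacian argument. The module $N$ is a quotient of the cokernel of a matrix $d$ over $A$ which has a right inverse $c$ over $R$. The adjoint $d^*$ is again a matrix over $A$, for the involution $g\mapsto g^{-1}$. By hypothesis $z=1+(cd)^*-cd$ is invertible over $R$. We have $dz=dd^*c^*$, and therefore:
$$dd^*(c^*z^{-1}c)=dc=1.$$
Being self-adjoint, $dd^*$ is invertible over $R$, and hence over $\Lambda_H$. So $d$ is onto over $\Lambda_H$ and $N\otimes_A\Lambda_H=0$.\cqfd

\stat{3.3 Proposition:}{Suppose $B$ is aspherical and $R$ is a $\Q$-algebra. Then a subgroup $H$ is regular if and only if every $R$-acyclic finite $\Z[H]$-complex is $\Lambda_H$-acyclic.}

\pf The condition is clearly sufficient. Conversely, let $C$ be an $R$-acyclic finite complex. After a shift it is concentrated in degrees $m,\dots,2m-2$, with $m\geq3$. We construct extensions $Y^k$ of $B_H$, for $k\geq m$, whose relative cellular complex is $C_{\leq k}$ with each differential multiplied by a positive integer.

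Take for $Y^m$ a wedge of $B_H$ with $m$-spheres. Suppose $Y^k$ is constructed, with $k<2m-2$. Its universal covering is $(m-1)$-connected, and the $k$-th homology of this covering is the module of cycles in $C_k$. By the rational Hurewicz theorem, the boundaries of the basis elements of $C_{k+1}$ become spherical after multiplication by a common positive integer. Attach $(k+1)$-cells along these spheres. The map to $B_H$ extends, since $B_H$ is aspherical.

The ring $\Lambda_H$ is a $\Q$-algebra, so the cellular complex of the last extension is isomorphic to $C$ over $\Lambda_H$ and over $R$. If $H$ is regular, it follows that $C$ is $\Lambda_H$-acyclic.\cqfd

\sect{4 Local spaces which are not detected by homotopy groups.}

\noi{\bf 4.1 Proof of theorem 3:} Set $A=\Z[\pi]$. This is a noetherian unique factorization domain. Let $\Sigma\subset A$ be the set of elements which become invertible in $R$. A matrix over $A$ is nonsingular if and only if it is square with determinant in $\Sigma$. So $\Lambda=\Lambda_\pi$ is the ring $\Sigma^{-1}A$.

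Suppose ii) holds. If a finitely generated module $N$ vanishes over $R$, its Fitting ideal $I$ satisfies $IR=R$ and $NI=0$. Since $I$ meets $\Sigma$, property (N) holds, and lemma 3.1 gives i). The implication i) $\Rightarrow$ iii) follows from theorem 1.

Suppose ii) fails for an ideal $I=(a_1,\dots,a_m)$. We first construct a pair in $W(B,R)$ which is not $\Lambda$-acyclic. Let $T$ be a torus with a homotopy equivalence $T\to B$. Let $L_i$ be obtained from $T\vee S^2$ by attaching a $3$-cell along $a_i\in A=\pi_2(T\vee S^2)$. Each $L_i$ retracts onto $T$. Let $(L,K)$ be the product of the pairs $(L_i,T)$, mapped to $T$ by the group law. Its cellular complex over $A$ is the Koszul complex of $a_1,\dots,a_m$, placed in degrees $2m,\dots,3m$. It is $R$-acyclic because $IR=R$. On the other hand, setting $n=3m$, we have:
$$\H^n(L,K;\Lambda)=\Lambda/I\Lambda\neq0.$$

We now construct a local space having $\Lambda$ as a homotopy group. Let $U$ be the set of prime ideals of $A$ which are inverse images of prime ideals of $R$, and let $k$ be the fraction field of $A$. Consider the morphism:
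$$\delta:E^0=k\times\prod_{\mathfrak p\in U}A_{\mathfrak p}\fl E^1=\prod_{\mathfrak p\in U}k,\qquad \delta(y,(x_{\mathfrak p}))=(x_{\mathfrak p}-y).$$
Its kernel is the intersection of the $A_{\mathfrak p}$. A fraction $a/b$ in lowest terms lies in this intersection if and only if $b$ lies in no $\mathfrak p\in U$, that is, if and only if $b\in\Sigma$. So the kernel is $\Lambda$. Let $M$ be the cokernel.

For $\mathfrak p\in U$, an $R$-acyclic finite $A$-complex is acyclic over the residue field of $\mathfrak p$. By Nakayama's lemma it is contractible over $A_{\mathfrak p}$. Hence every pair in $W(B,R)$ has trivial cohomology with coefficients in $E^0$ and $E^1$, and the spaces $K_\pi(E^0,n)$ and $K_\pi(E^1,n)$ are local. Let $X$ be the homotopy pull-back of
$$K_\pi(E^0,n)\stackrel{\delta}{\fl}K_\pi(E^1,n)\longleftarrow B,$$
made into a fibration over $B$. It is local, as a homotopy pull-back of local spaces. Its fiber is simply connected, with $\Gamma_{n+1}(X)=\Lambda$, $\Gamma_n(X)=M$ and no other nonzero $\Gamma_i$.

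The space $X'=K_\pi(\Lambda,n)\times_BK_\pi(M,n-1)$ has the same modules $\Gamma_i$. It is not local, because the space of liftings of $L$ which are zero on $K$ is not connected. So iii) fails.\cqfd

\parag{4.2 Example:}Let $B$ be the circle, $A=\Z[t^{\pm1}]$ and $R=A[1/2]\times\F_2(t)$. We have $R\otimes_AR=R$, so $A\to R$ is an epimorphism in the category of rings. The only elements of $A$ which become invertible in $R$ are the $\pm t^j$. Hence every $A$-module is local, and the ideal $(2,t-1)$ violates ii). By theorem 3 there are two fibrations over the circle, with simply connected fibers and isomorphic modules $\Gamma_i$, only one of which is local.

\parag{4.3 Example:}Let $B$ be the $3$-torus, let $t,u,v$ be a basis of $\pi$ and set:
$$R=\Z[\pi]/(3u-(t+1)v-1),\qquad H=\langle t\rangle.$$
Here $\Z[\pi]\to R$ is onto. The augmentation of $\Z[\pi]$ factors through $R$. So, for a connected pair $K\subset L$ in $W(B,R)$, the map $\H_1(K;\Z)\to\H_1(L;\Z)$ is bijective, and $K$ and $L$ have the same image in $\pi$. It follows that $B_H$ is a local $B$-space. Hence a fibration over $B_H$ is local over $B_H$ if and only if it is local over $B$.

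The maximal ideal $I=(3,t+1)$ of $\Z[H]$ satisfies $IR=R$. Every $a\in I$ lies in a principal prime ideal $\mathfrak p\subset I$, and $\mathfrak p\neq I$. Let $\Omega$ be an algebraically closed field containing $\Z[H]/\mathfrak p$. The elements $3$ and $t+1$ are not both zero in $\Omega$, so the equation $3u-(t+1)v=1$ has a solution in $\Omega$ with $uv\neq0$. This gives a homomorphism $R\to\Omega$ which kills $a$. Thus no element of $I$ is invertible in $R$.

By theorem 3 over $B_H$, we get two connected fibrations over $B$, with fundamental group $H$ and isomorphic modules $\Gamma_i$, only one of which is local. So the criterion may fail when $\pi_1(X)\to\pi$ is not onto, even though $\Z[\pi]\to R$ is onto.

\sect{5 Proof of theorem 4.}

We keep the hypotheses and the notation of theorem 4, and we set $\Gamma=\Gamma_2(X)$. We recall two facts from section 1 of [V3]. First, $Y$ is the union of a sequence of spaces starting with $X$, each of which is a push-out of the previous one along a coproduct of maps in $W(B,R)$. Second, every $B$-map from $X$ to a local space extends to $Y$, uniquely up to homotopy relative to $X$. In particular $Y$ is connected. By theorem 1, its Moore--Postnikov stages $Y_n$ are local.

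\stat{5.1 Lemma:}{Let $X\to Z$ be a map of connected pointed $B$-spaces. Then $\Gamma_2(Z)$ is local as a $G$-group if and only if it is local as a $\pi_1(Z)$-group.}

\pf A system over $G$ may be read as a system over $\pi_1(Z)$. Conversely, since $G\to\pi$ is onto, every element of $\pi_1(Z)$ has the form $g\,\partial e$, with $g$ coming from $G$ and $e\in\Gamma_2(Z)$. We have $x.(g\,\partial e)=e^{-1}(x.g)e$ in $\Gamma_2(Z)$. So every system over $\pi_1(Z)$ is equivalent to a system over $G$ with the same linear part over $R$. We conclude by lemma 1.3.\cqfd

\stat{5.2 Lemma:}{Let $\varphi:\Gamma\to E$ be a crossed morphism. Then there is a map of connected $B$-spaces $X\to X_E$ which induces $\varphi$ on $\Gamma_2$, with $\Gamma_i(X_E)=0$ for $i>2$. If $E$ is a local $G$-group, then $X_E$ is local.}

\pf Let $X'\to X$ be the fibration with a section which is induced by $K(G\ltimes E,1)\to K(G,1)$. We have $\pi_1(X')=G\ltimes E$ and $\Gamma_2(X')=\Gamma\ltimes E$, where $\Gamma$ acts on $E$ through $\partial$. Since $\varphi$ is crossed, $\gamma e\mapsto\varphi(\gamma)e$ is a morphism of $G$-groups from $\Gamma\ltimes E$ onto $E$. The subgroup $E$ of $\pi_1(X')$ acts on $\Gamma_2(X')$ by conjugation. So the kernel of this morphism is invariant under all of $\pi_1(X')$.

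Attach $2$-cells over $B$ along the elements of this kernel. This replaces $\Gamma_2(X')$ by $E$. Then attach higher cells to kill $\Gamma_i$ for $i>2$, and make the result into a fibration $X_E\to B$. The last assertion follows from lemma 5.1 and theorem 1.\cqfd

\parag{5.3 End of the proof:}The $G$-group $\widehat\Gamma=\Gamma_2(Y)$ is local by theorem 1 and lemma 5.1. The morphism $\Gamma\to\widehat\Gamma$ is crossed, because $\widehat\Gamma\to\widehat G$ is a crossed module. Let $\varphi:\Gamma\to E$ be any crossed morphism to a local $G$-group. The map $X\to X_E$ extends to $Y$, so $\varphi$ extends to a morphism of $G$-groups $\widehat\Gamma\to E$.

Consider two such extensions and let $D\subset\widehat\Gamma$ be their equalizer. It is a $G$-subgroup containing the image of $\Gamma$. It is local: the solution in $\widehat\Gamma$ of a nonsingular system with constants in $D$ has the same image under both extensions, by uniqueness in $E$.

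Let $G_D\subset\widehat G$ be the product of the image of $G$ and $\partial D$, and let $Z$ be the corresponding covering of $Y_2$. Then $\Gamma_2(Z)=\partial^{-1}(G_D)$, and we claim that this group is $D$. Indeed, suppose $\partial y=g\,\partial e$, with $g$ coming from $G$ and $e\in D$. Then $g$ is trivial in $\pi$, so it comes from $\partial\Gamma$. Moreover the kernel of $\partial$ comes from $\pi_2(B)$, and therefore from $\Gamma$. So $y\in D$.

By lemma 5.1 and theorem 1, $Z$ is local. The map $X\to Y_2$ lifts to $Z$, and the lifting extends to $Y$. Since $Y_2$ is local, the composite $Y\to Z\to Y_2$ is homotopic to the canonical map, relative to $X$. Hence $D=\widehat\Gamma$, and the universal property is proven. For $E=\widehat\Gamma$, this property shows that $Y\to X_E$ induces the identity on $\Gamma_2$. So $Y_2\simeq X_{\widehat\Gamma}$, and a) follows.

Set $\Lambda=\Lambda_{\widehat G}$. Every pair attached in the construction of $Y$ is $\Lambda_\pi$-acyclic, because $\pi$ is regular. By lemma 1.1 it is $\Lambda$-acyclic. Hence $\H_*(Y,X;\Lambda)=0$, and we get:
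$$\H_*(Y_n,X;\Lambda)\simeq\H_*(Y_n,Y;\Lambda).$$
The same holds for cohomology with coefficients in any $\Lambda$-module. For $n\geq2$, the map $Y\to Y_n$ is $n$-connected and $\pi_{n+1}(Y_n,Y)=\Gamma_{n+1}(Y)$, which is a $\Lambda$-module. By the Hurewicz theorem the homology above vanishes in degrees $\leq n$. In degree $n+1$ it is:
$$\Gamma_{n+1}(Y)\otimes_{\Z[\widehat G]}\Lambda=\Gamma_{n+1}(Y).$$
Finally, the next Moore--Postnikov stage, with its lifting of $Y$, is classified by the fundamental class in $\H^{n+1}(Y_n,Y;\Gamma_{n+1}(Y))$. Restricting to $X$, we get b).\cqfd

\parag{5.4 Remark:}Let $n>2$ and suppose $\Gamma_i(X)$ is local for $2\leq i<n$. Then the Moore--Postnikov stage $X_{n-1}$ is local. Both $X\to X_{n-1}$ and $X\to Y_{n-1}$ are universal among the maps to local spaces with $\Gamma_i=0$ for $i\geq n$. So $Y_{n-1}\simeq X_{n-1}$, and b) gives $\Gamma_n(Y)\simeq\Gamma_n(X)\otimes_{\Z[G]}\Lambda_G$. When $\Z[\pi]\to R$ is onto, this is theorem 4 of [V3] in degree $n$.

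\parag{5.5 Example:}Let $B$ be the circle, let $R=\Z$ with the trivial action, and let $X$ be the Klein bottle fibered over $B$. We have $G=\langle a,t\mid t^{-1}at=a^{-1}\rangle$ and $\Gamma=\langle a\rangle$. Consider the $G$-module $M=\Z_{(2)}\oplus\Z_{(2)}/\Z$ defined by:
$$(x,z).t=(-x,z),\qquad (x,z).a=(x,z+\bar x),$$
where $\bar x$ is the class of $x$ modulo $\Z$. The second summand is a submodule with trivial action, so it is local. The quotient is $\Z_{(2)}$, with $G$ acting by signs. It is local too, since a nonsingular matrix acts on it with odd determinant. Hence $M$ is a local module, and therefore a local $G$-group.

The formula $\varphi(a)=(1,0)$ defines a morphism of $G$-groups $\Gamma\to M$. Suppose it has an extension $\psi:\Gamma_2(Y)\to M$. The nonsingular equation $y^2(y.t)^{-1}=a$ has a solution $y\in\Gamma_2(Y)$, and the first coordinate of $\psi(y)$ must be $1/3$. But $y.a=a^{-1}ya$ in $\Gamma_2(Y)$ and $M$ is abelian. So $\psi(y).a=\psi(y)$, which would mean that $1/3\in\Z$. Thus $\Gamma_2(X)\to\Gamma_2(Y)$ is not a localization in the category of all $G$-groups.

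\vskip 24pt
\noi{\bf References:}

\begin{list}{}{\leftmargin 55pt \labelsep 10pt \labelwidth 40pt \itemsep 0pt}
\item[{[B]}] A. K. Bousfield -- {\sl The localization of spaces with respect to homology}, Topology {\bf 14} (1975), 133--150.
\item[{[Ch]}] J. C. Cha -- {\sl Injectivity theorems and algebraic closures of groups with coefficients}, Proc. London Math. Soc. {\bf 96} (2008), 227--250.
\item[{[CO]}] J. C. Cha and K. E. Orr -- {\sl $L^2$-signatures, homology localization, and amenable groups}, arXiv:0910.3700 (2009).
\item[{[CL]}] J. Chuang and A. Lazarev -- {\sl Rank functions on triangulated categories}, arXiv:2101.01248 (2021).
\item[{[C]}] P. M. Cohn -- {\sl Free rings and their relations}, Academic Press (1985).
\item[{[DD]}] E. Dror and W. G. Dwyer -- {\sl A long homology localization tower}, Comment. Math. Helv. {\bf 52} (1977), 185--210.
\item[{[Le]}] J. P. Levine -- {\sl Link concordance and algebraic closure, II}, Invent. Math. {\bf 96} (1989), 571--592.
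\item[{[Lu]}] W. L\"uck -- {\sl $L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer (2002).
\item[{[V1]}] P. Vogel -- {\sl On the obstruction group in homology surgery}, Publ. Math. I.H.E.S. {\bf 55} (1982), 165--206.
\item[{[V2]}] P. Vogel -- {\sl Cohn localization of finite group rings}, J. Knot Theory Ramifications {\bf 26} (2017), 1740017.
\item[{[V3]}] P. Vogel -- {\sl Codimension $2$ embeddings and finite localization of spaces}, arXiv:2110.14261 (2021).
\end{list}
\end{document}
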